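\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\newcommand{\om}{\overline{m}}
\newcommand{\oM}{\overline{M}}
\newcommand{\Sect}{{\rm Sect}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\pf}{\noindent{\it Proof.}~}
\newcommand{\fin}{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the sector estimate for\\[2mm]
branching processes with immigration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}[t]{12cm}
\small
Handa realized every generalized gamma convolution as the stationary
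distribution of a continuous state branching process with immigration,
and bounded the sector constant of its Dirichlet form by means of the
Thorin measure. A short proof of this theorem is given. We observe that
the Dirichlet form differs from a symmetric gradient form by a strict
contraction, which can be checked on exponential functions. The resulting
bound implies Handa's, needs no first moment of the Thorin measure, and
is optimal in terms of the parameter on which it depends.
\end{minipage}
\end{center}

\section{Introduction}

The distance of a stationary Markov process from reversibility is
reflected in the asymmetry of its Dirichlet form. Let $\nu$ be the
stationary distribution and $L$ the generator in $L^2(\nu)$, and put
$\cE(f,g)=-\int Lf\cdot g\,d\nu$. The sector constant $\Sect(\cE)$ is the
infimum of the numbers $C$ for which
\begin{equation}\label{sector}
\cE(f,g)\le C\,\cE(f,f)^{1/2}\cE(g,g)^{1/2},\qquad f,g\in D(L).
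\end{equation}
It equals 1 for a reversible process. Its finiteness, known as the strong
sector condition, gives access to the theory of non-symmetric Dirichlet
forms \cite{MR} and to central limit theorems for additive functionals
\cite{V}.

Our model is the continuous state branching process with continuous
immigration (CBCI-process), a member of the class introduced by Kawazu
and Watanabe \cite{KW}. Its stationary distributions have been studied
in \cite{Og,Pi,Li,KRM}, and the regularity of its semigroup in \cite{CLP}.
Handa \cite{H} considered the case where the stationary distribution is
a generalized gamma convolution (GGC) \cite{B}. His main theorem,
Theorem 4.3 of \cite{H}, answers two questions.\\
(I) Which CBCI-process has a prescribed GGC as its unique stationary
distribution?\\
(II) How can the sector constant of this process be bounded in terms of
the Thorin measure $m$ of the GGC?\\
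The answer to (I) is that the jump measure should be a mixture of
exponential densities, with a mixing measure $M$ determined by the GGC.
To state the answer to (II), write $\cS(m)$ for the support of $m$,
$s=\inf\cS(m)$ and $\om_\alpha=\int u^\alpha m(du)$. If the GGC has no
translation term, $s>0$ and $\om_1<\infty$, then
\begin{equation}\label{handa}
\Sect(\cE)-1\le
\sqrt{\left(\frac{\om_1}{\om_0}-s\right)\frac{2}{\inf\cS(M)}}
\le\sqrt{2\left(\frac{\om_1}{\om_0\,s}-1\right)}.
\end{equation}

The proof of (\ref{handa}) in \cite{H}, the only one we know of, has
several stages. After an integration by parts, the jump part of $\cE$ is
expanded in an infinite series of multiple integrals against the L\'evy
measure of $\nu$, following an idea of Stannat \cite{S}. This reduces the
problem to an inequality for the L\'evy measure, which is in turn reduced
to a convolution inequality for its density. The latter is verified with
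an integro-differential equation taken from \cite{S}.

We need none of these reductions. Instead we exhibit a measure $\sigma$
such that
\begin{equation}\label{idea}
\left|\cE(f,g)-\int f'g'\,d\sigma\right|
\le r\,\|f'\|_{L^2(\sigma)}\|g'\|_{L^2(\sigma)},
\qquad r:=1-\frac{s\,\om_{-1}}{\om_0}.
\end{equation}
This follows from three identities between Laplace transforms and
Schwarz's inequality. Linear algebra then gives
\begin{equation}\label{new}
\Sect(\cE)\le\frac{1}{\sqrt{1-r^2}},
\end{equation}
which implies (\ref{handa}) and requires only $\om_0<\infty$ in place of
$\om_1<\infty$. No result of \cite{H} or \cite{S} is assumed. We do retain
from \cite{H} the construction of $M$, the use of exponential test
functions, and the idea of locating $\cS(M)$ by analytic continuation.
What we add is (\ref{idea}) and its consequences.

Section 2 describes the process and settles (I). The estimate
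(\ref{idea}) is proved in Section 3. Section 4 deduces Handa's theorem in
full. Section 5, which is not needed for that purpose, shows that
(\ref{new}) cannot be improved as a function of $r$.

\section{The process and its equilibrium}

Let $a,b\ge0$ and $\delta>0$, and let $n$ be a measure on $(0,\infty)$
with $\int\min\{y,y^2\}n(dy)<\infty$. The CBCI-process with quadruplet
$(a,b,n,\delta)$ is the conservative Feller process on $\R_+=[0,\infty)$
generated by
\[
Lf(x)=axf''(x)+(\delta-bx)f'(x)
+x\int\left[f(x+y)-f(x)-yf'(x)\right]n(dy).
\]
Set $f_\lambda(x)=e^{-\lambda x}$ and
$R(\lambda)=-a\lambda^2-b\lambda-\int(e^{-\lambda y}-1+\lambda y)n(dy)$.
The semigroup of the process is characterized in \cite{KW} by
\begin{equation}\label{KW}
T_tf_\lambda(x)=\exp\left(-x\psi_t-\delta\int_0^t\psi_u\,du\right),
\qquad \frac{d\psi_t}{dt}=R(\psi_t),\quad\psi_0=\lambda.
\end{equation}
We write $\cF_0$ for the real linear span of $\{f_\lambda:\lambda\ge0\}$,
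and $\widehat\eta(\lambda)=\int f_\lambda\,d\eta$ for the Laplace
transform of a measure $\eta$ on $\R_+$.

A Thorin measure is a measure $m$ on $(0,\infty)$ with
$\int\log(1+u^{-1})m(du)<\infty$. Given $q\ge0$, the GGC with pair $(q,m)$
is the distribution with Laplace transform $e^{-\Phi}$, where
\[
\Phi(\lambda)=q\lambda+\int\log\left(1+\frac\lambda u\right)m(du),
\qquad\mbox{so that}\qquad
\Phi'(\lambda)=q+\int\frac{m(du)}{\lambda+u}.
\]
From now on we fix $q\ge0$, a non-zero Thorin measure $m$ and $\delta>0$.
We put $\Psi=1/\Phi'$ and let $\nu$ be the GGC with pair
$(\delta q,\delta m)$. Thus $\widehat\nu=e^{-\delta\Phi}$.

Let $\cM$ be the set of measures $N$ on $(0,\infty)$ with
$\int(1+v)^{-1}N(dv)<\infty$. It contains $m$. Two classical facts about
functions on $\Omega=\C\setminus(-\infty,0]$ will be used.\\
(A) If $h$ is holomorphic on $\Omega$, positive on $(0,\infty)$, and
$\im h(z)\le0$ for $\im z>0$, then $h(z)=a+b/z+\int(z+v)^{-1}M(dv)$ for
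unique $a,b\ge0$ and $M\in\cM$ (see \cite{SSV}, Chapters 2 and 7).\\
(B) For $N\in\cM$ and $x>0$, the function $\int(z+v)^{-1}N(dv)$ on
$\Omega$ extends holomorphically to a neighborhood of $-x$ if and only if
$x\notin\cS(N)$. This follows from the Stieltjes inversion formula
(\cite{W}, Chapter VIII).

\begin{lm}\label{rep}
There are unique $a,b\ge0$ and $M\in\cM$ such that
\begin{equation}\label{Psi}
\Psi(\lambda)=a\lambda+b+\int\frac{\lambda}{\lambda+v}M(dv),
\qquad\lambda>0.
\end{equation}
\end{lm}
\pf The function $z\Phi'(z)=qz+\int z(z+u)^{-1}m(du)$ is holomorphic on
$\Omega$ and positive on $(0,\infty)$, and its imaginary part has the
same sign as $\im z$. Apply (A) to its reciprocal.
\fin

These are the $a,b$ and $M$ of \cite{H}. As there, we take
\begin{equation}\label{n}
n(dy)=dy\int v^2e^{-vy}M(dv).
\end{equation}
The next result is an instance of the general ergodic theorem in
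\cite{Og,Pi,Li}, but a direct proof is just as quick.

\begin{pr}\label{stat}
The CBCI-process with quadruplet $(a,b,n,\delta)$ is well defined, and
$\nu$ is its only stationary distribution. The space $\cF_0$ is a core
for its generator in $L^2(\nu)$, with $Lf_0=0$ and
\begin{equation}\label{Lf}
Lf_\lambda(x)=\lambda\left(x\Psi(\lambda)-\delta\right)f_\lambda(x),
\qquad\lambda>0.
\end{equation}
\end{pr}
\pf Let $\lambda>0$. By Tonelli's theorem,
\[
\int(e^{-\lambda y}-1+\lambda y)n(dy)
=\int\frac{\lambda^2}{\lambda+v}M(dv)<\infty.
\]
For $\lambda=1$ this gives $\int\min\{y,y^2\}n(dy)<\infty$. It also gives
$R(\lambda)=-\lambda\Psi(\lambda)$. Since $\Psi$ is positive and
increasing on $(0,\infty)$, $\psi_t$ stays positive and decreases to 0 as
$t\to\infty$. Moreover $(d/dt)\Phi(\psi_t)=-\psi_t$, so (\ref{KW}) becomes
\begin{equation}\label{T}
T_tf_\lambda=\frac{\widehat\nu(\lambda)}{\widehat\nu(\psi_t)}\,f_{\psi_t}.
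\end{equation}
Integration against $\nu$ shows that $\nu$ is stationary. As
$t\to\infty$, $T_tf_\lambda$ tends boundedly to the constant
$\widehat\nu(\lambda)$, so every stationary distribution has Laplace
transform $\widehat\nu$.

Differentiating (\ref{KW}) at $t=0$, where the difference quotients are
uniformly bounded, we get $f_\lambda\in D(L)$ and (\ref{Lf}). Finally,
$\cF_0$ is dense in $L^2(\nu)$ and invariant under $T_t$ by (\ref{T}).
A dense invariant subspace of $D(L)$ is a core (\cite{EK}, Chapter 1,
Proposition 3.3).
\fin

\section{Comparing the form with a symmetric one}

We start with a lemma of linear algebra. It is a version for real forms
of the familiar fact that an operator within distance $r<1$ of the
identity has its numerical range in a sector of half-angle $\arcsin r$
(cf.\ \cite{GR}).

\begin{lm}\label{alg}
Let $\cE$ and $Q$ be bilinear forms on a real vector space, with $Q$
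symmetric and nonnegative, and put $\|f\|=Q(f,f)^{1/2}$. If $0\le r<1$ and
$|\cE(f,g)-Q(f,g)|\le r\|f\|\,\|g\|$ for all $f,g$, then
\[
(1-r^2)\,\cE(f,g)^2\le\cE(f,f)\,\cE(g,g)\qquad\mbox{for all }f,g.
\]
\end{lm}
\pf Put $c=\sqrt{1-r^2}$. Since
$2r\|f\|\,\|f-cg\|\le r^2\|f\|^2+\|f-cg\|^2$,
\[
2\cE(f,f-cg)\ge2Q(f,f-cg)-r^2\|f\|^2-\|f-cg\|^2
=c^2\left(\|f\|^2-\|g\|^2\right).
\]
In the same way $2\cE(g-cf,g)\ge c^2(\|g\|^2-\|f\|^2)$. Adding the two
gives $\cE(f,f)-2c\,\cE(f,g)+\cE(g,g)\ge0$. Replace $f$ by $tf$, $t\in\R$,
and take the discriminant.
\fin

Let now $\cE$ be the form of the process in Proposition \ref{stat}. For
the rest of this section we assume that
\begin{equation}\label{hyp}
q=0,\qquad\om_0<\infty,\qquad s=\inf\cS(m)>0.
\end{equation}
Then $a=\lim_{\lambda\to\infty}\Psi(\lambda)/\lambda=1/\om_0$ and
$b=\Psi(0)=1/\om_{-1}$. Hence the number $r$ in (\ref{idea}) is
$1-as/b$. It lies in $[0,1)$ and vanishes exactly when $m$ is a point
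mass.

For a finite measure $\eta$ on $\R_+$ and $v>0$, denote by $\eta_v$ the
convolution of $\eta$ with $e^{-vy}dy$, so that
$\widehat{\eta_v}(\lambda)=\widehat\eta(\lambda)/(\lambda+v)$. Define
\[
\rho(dx)=x\,\nu(dx),\qquad\tau=\int\rho_v\,M(dv),\qquad\sigma=a\rho+\tau.
\]
The measure $\rho$ is finite, and $\widehat\rho=\delta\Phi'\widehat\nu$.
This is the classical size-bias formula for infinitely divisible laws
(see \cite{AGK}), which appears also in \cite{S} and \cite{H}. The
following lemma takes the place of their convolution inequality.

\begin{lm}\label{dom}
The measure $\sigma$ is finite, and $\tau\le r\sigma$.
\end{lm}
\pf By (\ref{Psi}) and $b\,\Phi'(0)=1$, we have for $\lambda>0$
\[
\widehat\sigma(\lambda)
=\widehat\rho(\lambda)\,\frac{\Psi(\lambda)-b}{\lambda}
=\delta b\,\widehat\nu(\lambda)\,\frac{\Phi'(0)-\Phi'(\lambda)}{\lambda}
=\delta b\,\widehat\nu(\lambda)\int\frac{m(du)}{u(\lambda+u)}.
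\]
The uniqueness of Laplace transforms therefore gives
\[
\sigma=\delta\int\frac bu\,\nu_u\,m(du),\qquad
\rho=\delta\int\nu_u\,m(du).
\]
As $u\ge s$ on $\cS(m)$, we get $\sigma\le(b/s)\rho$. Hence
$\tau=\sigma-a\rho\le(1-as/b)\sigma$.
\fin

For $v>0$ let $K_v$ be the linear operator on $\cF_0$ given by
$K_vf_\lambda=\frac{\lambda}{\lambda+v}f_\lambda$. The second identity
below shows that $K_v$ is a contraction for the norm of $L^2(\rho_v)$.

\begin{lm}\label{ident}
For $f,g\in\cF_0$ and $v>0$,
\begin{align}
\cE(f,g)&=\int f'g'\,d\sigma-\int M(dv)\int K_v(f')\,g'\,d\rho_v,
\label{id1}\\
\int\left(fg-K_vf\cdot K_vg\right)d\rho_v
&=\frac1v\int(f-K_vf)(g-K_vg)\,d\rho.\label{id2}
\end{align}
\end{lm}
\pf By bilinearity we may take $f=f_\lambda$ and $g=f_\mu$. From
(\ref{Lf}), $\delta\widehat\nu=\Psi\widehat\rho$ and (\ref{Psi}),
\begin{align}
\cE(f_\lambda,f_\mu)
&=\lambda\left(\Psi(\lambda+\mu)-\Psi(\lambda)\right)
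\widehat\rho(\lambda+\mu)\nonumber\\
&=\lambda\mu\left[a+\int\left(1-\frac{\lambda}{\lambda+v}\right)
\frac{M(dv)}{\lambda+\mu+v}\right]\widehat\rho(\lambda+\mu),\label{exp}
\end{align}
which is (\ref{id1}). The identity (\ref{id2}) is
\[
\left(1-\frac{\lambda}{\lambda+v}\cdot\frac{\mu}{\mu+v}\right)
\frac{1}{\lambda+\mu+v}
=\frac1v\cdot\frac{v}{\lambda+v}\cdot\frac{v}{\mu+v}
\]
multiplied by $\widehat\rho(\lambda+\mu)$.
\fin

\begin{pr}\label{main}
Under {\rm(\ref{hyp})}, $\Sect(\cE)\le(1-r^2)^{-1/2}$.
\end{pr}
\pf Let $f,g\in\cF_0$. We use in turn (\ref{id1}) with Schwarz's
inequality, the contraction property of $K_v$, and Lemma \ref{dom}:
\begin{align*}
\left|\cE(f,g)-\int f'g'\,d\sigma\right|^2
&\le\int M(dv)\int\left(K_v(f')\right)^2d\rho_v\cdot\int(g')^2\,d\tau\\
&\le\int(f')^2\,d\tau\int(g')^2\,d\tau
\ \le\ r^2\int(f')^2\,d\sigma\int(g')^2\,d\sigma.
\end{align*}
This is (\ref{idea}). By Lemma \ref{alg}, (\ref{sector}) holds on $\cF_0$
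with $C=(1-r^2)^{-1/2}$. It extends to $D(L)$ because $\cF_0$ is a core
and $\cE$ is continuous in the graph norm.
\fin

\section{The theorem on generalized gamma convolutions}

It remains to compare $r$ with the quantities in (\ref{handa}). Put
\[
\kappa=\frac{r}{1-r}=\frac{b-as}{as},\qquad s_M=\inf\cS(M).
\]

\begin{lm}\label{supp}
Assume {\rm(\ref{hyp})}, $\om_1<\infty$ and $M\ne0$. Then $s_M\ge s$ and
$\kappa s_M\le\om_1/\om_0-s$.
\end{lm}
\pf On the half-plane $\re z>-s$ the function $\Phi'$ is holomorphic with
positive real part, so $\Psi$ is holomorphic there. By (\ref{Psi}) and
(B), $s_M\ge s$.

If $s_M>s$, then $\Psi$ extends holomorphically to a neighborhood of
$-s$, whereas $1/\Psi=\Phi'$ does not, again by (B). Hence $\Psi(-s)=0$,
that is, $a\kappa=\int(v-s)^{-1}M(dv)$. It follows that
$a\kappa(s_M-s)\le\oM_0$, where $\oM_0$ is the total mass of $M$. This
inequality is trivial when $s_M=s$. Adding $a\kappa s=b-as$ to it, we
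obtain $a\kappa s_M\le\oM_0+b-as$. Finally, since $a\om_0=1$,
\[
\oM_0+b=\lim_{\lambda\to\infty}\left(\Psi(\lambda)-a\lambda\right)
=\lim_{\lambda\to\infty}
\frac{a\int\lambda u(\lambda+u)^{-1}m(du)}
{\int\lambda(\lambda+u)^{-1}m(du)}
=\frac{a\,\om_1}{\om_0},
\]
and the assertion follows.
\fin

We can now collect the results. Part (i) with $\delta=1$ and part (iii)
together are Theorem 4.3 of \cite{H}. We use the convention
$\inf\emptyset=\infty$.

\begin{thm}\label{thm}
Let $q\ge0$, let $m$ be a non-zero Thorin measure, and put
$s=\inf\cS(m)$. Define $a,b,M$ by {\rm(\ref{Psi})} and $n$ by
{\rm(\ref{n})}. For every $\delta>0$, the CBCI-process with quadruplet
$(a,b,n,\delta)$ and its form $\cE$ have the following properties.\\
(i) The GGC with pair $(\delta q,\delta m)$ is the unique stationary
distribution.\\
(ii) If $q=0$, $s>0$ and $\om_0<\infty$, then
$\Sect(\cE)\le(1-r^2)^{-1/2}$ with $r=1-s\,\om_{-1}/\om_0$.\\
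(iii) If $q=0$, $s>0$ and $\om_1<\infty$, then $\om_0<\infty$,
$\inf\cS(M)\ge s>0$, and both inequalities in {\rm(\ref{handa})} hold.
\end{thm}
\pf Parts (i) and (ii) are Propositions \ref{stat} and \ref{main}. In
(iii) we have $\om_0\le\om_1/s<\infty$, so (ii) applies and gives
\[
\Sect(\cE)\le\frac{1}{\sqrt{1-r^2}}\le\sqrt{\frac{1+r}{1-r}}
=\sqrt{1+2\kappa}\le1+\sqrt{2\kappa}.
\]
If $M\ne0$, the two inequalities of Lemma \ref{supp} yield
(\ref{handa}). If $M=0$, then $\Phi'(\lambda)=1/(a\lambda+b)$, so $m$ is
a point mass. In that case $\kappa=0$ and $\om_1/\om_0=s$, and
(\ref{handa}) holds as well.
\fin

\section{Further remarks on the bound}

\subsection{Nearly degenerate Thorin measures}

Near the reversible case the two bounds are of different orders. Let
$q=0$ and let $m$ be Lebesgue measure on $(1,1+\varepsilon)$, as in
Example 5.3 (ii) of \cite{H}. Then (\ref{handa}) gives
$\Sect(\cE)-1\le\sqrt\varepsilon$. On the other hand
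$r=1-\varepsilon^{-1}\log(1+\varepsilon)$, so (\ref{new}) gives
$\Sect(\cE)-1\le\varepsilon^2/8+O(\varepsilon^3)$ as
$\varepsilon\downarrow0$.

\subsection{Thorin measures with two atoms}

Convolutions of two gamma distributions show that (\ref{new}) is the best
bound depending on $r$ alone. We denote by $\epsilon_x$ the unit mass at
$x$.

\begin{pr}
Let $0<s<v<w$, $q=0$ and
$m=\frac{v-s}{w-s}\epsilon_s+\frac{w-v}{w-s}\epsilon_w$. Then
$r=(w-v)/w$, and for every $\delta>0$
\[
\Sect(\cE)\ge\frac{1}{\sqrt{1-r_*^2}},\qquad r_*:=\frac{w-v}{w+v-s}.
\]
In particular $\Sect(\cE)\to(1-r^2)^{-1/2}$ as $s\uparrow v$ with $v$ and
$w$ fixed.
\end{pr}
\pf Here $\Psi(z)=(z+s)(z+w)/(z+v)$. Thus $a=1$, $b=sw/v$ and
$M=v^{-1}(w-v)(v-s)\epsilon_v$, which gives the value of $r$.

Extend $L$ and $\cE$ to complex functions by linearity and bilinearity.
Let $h=f+ig$ with $f,g\in D(L)$ real, and put $\zeta=\cE(h,\bar h)$.
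Choose a multiple $h_1=f_1+ig_1$ of $h$ by a number of modulus one such
that $\cE(h,\bar h_1)=|\zeta|$. We have
$\re\zeta=\cE(f,f)+\cE(g,g)=\cE(f_1,f_1)+\cE(g_1,g_1)$, so (\ref{sector})
and Schwarz's inequality give
\begin{equation}\label{angle}
|\zeta|=\cE(f,f_1)+\cE(g,g_1)\le\Sect(\cE)\,\re\zeta.
\end{equation}

Since $\int e^{px}\nu(dx)<\infty$ for $p<s$, both $f_\lambda$ and the
right side of (\ref{Lf}) are holomorphic $L^2(\nu)$-valued functions of
$\lambda$ on $\re\lambda>-s/2$. This pair lies in the closed graph of $L$
for $\lambda>0$, and hence on the whole half-plane by the identity
theorem. So (\ref{exp}) holds there too. For $h=f_\lambda$ with
$\lambda\ne0$, it shows that $\zeta$ is a positive multiple of
\[
1+\frac{(w-v)(v-s)}{(\lambda+v)(2\re\lambda+v)}.
\]
Letting $\lambda\to-s/2+i\xi$, we see that (\ref{angle}) holds for
$\zeta=1+(w-v)/(v-s/2+i\xi)$ and every $\xi\in\R$. These points fill,
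apart from the point 1, the circle of radius $d=(w-v)/(2v-s)$ centered at
$1+d$. As $d/(1+d)=r_*$, the maximum of $|\zeta|/\re\zeta$ on this circle
is $(1-r_*^2)^{-1/2}$. The last assertion follows from $r_*\to r$ and
Theorem \ref{thm} (ii).
\fin

\end{document}
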